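\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\tri}[3]{\begin{pmatrix}#1&#2\\0&#3\end{pmatrix}}

\begin{document}
\title[Finite Splitting for Dense Subalgebras]{Finite Splitting for Dense Subalgebras of Dual Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a coalgebra over a field and $A$ any dense subalgebra of $C^*$. For every $n$, we classify the pairs $(A,C)$ such that the rational part of each $n$-generated left $A$-module splits off. Splitting for cyclic modules already forces $A$ to satisfy a polynomial identity, and $C$ to be a finite triangular extension of a direct sum of coalgebras dual to orders over a power series ring in one variable. Splitting for $2$-generated modules implies splitting for all finitely generated modules, and makes these orders hereditary. The number $2$ is optimal. This extends Iovanov's solution of the finite splitting problem, which concerns $A=C^*$ and assumes splitting for all finitely generated modules.
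\end{abstract}

\thanks{2020 \textit{Mathematics Subject Classification}. 16T15, 16S90, 16R20, 16H10}
\keywords{rational module, splitting, dense subalgebra, serial coalgebra, polynomial identity, hereditary order}
\maketitle

\section*{Introduction}

Over a Dedekind domain, the torsion submodule of a finitely generated module is a direct summand. It is a classical problem to decide how much of the structure of a ring is forced by a property of this kind. For the singular torsion theory it leads to triangular matrix rings \cite{G,FK}; for the simple torsion theory see \cite{T}. Coalgebras give another instance. If $A$ is a dense subalgebra of the dual algebra $C^*$ of a coalgebra $C$, then the right $C$-comodules are the \emph{rational} left $A$-modules, and every $A$-module $X$ has a largest rational submodule $\Rat(X)$. One extreme case is $A=C^*$. In another, $A$ is any residually finite dimensional algebra and $C=A^\circ$ is its finite dual, so that $\Rat(X)$ is the locally finite part of $X$.

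\vspace{.3cm}

The earlier work on the splitting of $\Rat$ concerns $A=C^*$. N\u{a}st\u{a}sescu and Torrecillas proved that splitting in all modules forces $\dim C<\infty$ \cite{NT}; see also \cite{I1}. Splitting in finitely generated modules was studied by Cuadra for cocommutative coalgebras \cite{Cu} and by Iovanov for colocal ones \cite{I2}. The general answer is \cite[Theorem 3.8]{I3}. It says that the property holds exactly when $C=\left(\begin{smallmatrix}D&M\\0&E\end{smallmatrix}\right)$, with $M$ and $E$ finite dimensional and $D$ a finite direct sum of serial coalgebras whose Ext-quivers are cycles. Its proof uses that $C^*$ is left Noetherian and semiperfect in this situation, so that every finitely generated module is dual to a comodule. None of this need hold for a dense subalgebra.

\vspace{.3cm}

In this paper we solve the problem for every dense subalgebra and every bound on the number of generators. No chain condition is assumed. After a reduction by triangular matrices in Section \ref{s.1}, we show in Section \ref{s.2} that splitting in \emph{cyclic} modules makes $A/\Rat(A)$ a semiprime algebra satisfying a polynomial identity (a PI algebra). This is the main step. It supplies central elements, which we use in Section \ref{s.3} to pass to orders over $\KK[[z]]$.

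\vspace{.3cm}

The classification is in Section \ref{s.4}. Theorem \ref{t.cyclic} settles the cyclic case, where singular curves and certain non-hereditary orders occur. Theorem \ref{t.main} shows that splitting in $2$-generated modules is equivalent to splitting in all finitely generated ones, and describes the pairs for which it holds. The coalgebra again has the form $\left(\begin{smallmatrix}D&M\\0&E\end{smallmatrix}\right)$ with $D$ serial, but $D$ may have infinitely many cycles, and the topology on the corresponding corner of $A$ must be given by invertible ideals. For $A=C^*$ we obtain the conclusion of \cite[Theorem 3.8]{I3} from $2$-generated modules alone, together with an explicit list in the cyclic case (Corollary \ref{c.dual}). We also treat finitely generated residually finite dimensional algebras, and give a homological criterion for finite splitting when the map $A\to C^*$ has a kernel. The examples of Section \ref{s.5} show that the number $2$ cannot be lowered, and that no bound on the number of generators suffices once a kernel is allowed.

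\section{Dense Subalgebras and Triangular Matrices}\label{s.1}

We work over a field $\KK$ and refer to \cite{DNR} for coalgebras. Unless stated otherwise, modules are left modules and ideals are two-sided. A \emph{pair} $(A,C)$ consists of a coalgebra $C$, possibly zero, and a unital subalgebra $A\subseteq C^*$ which is dense in the finite topology. The ideals $A\cap G^\perp$, for $G$ a finite dimensional subcoalgebra, form a basis of neighborhoods of $0$ in $A$, and $A/(A\cap G^\perp)=G^*$. A module is rational if each of its elements is killed by an open ideal.

A bar over a subspace of $A$ denotes its closure. For a left ideal $L$ we have
$$L^\perp=\{c\in C\mid Lc=0\},\qquad \overline L=\{a\in A\mid aL^\perp=0\}.$$
A closed ideal of finite codimension is open, and the sum of a closed subspace and a finite dimensional subspace is closed. If $I$ is a closed ideal, then $(A/I,I^\perp)$ is a pair. Its rational modules are the rational $A$-modules killed by $I$.

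We say that a pair satisfies $(S_n)$ if $\Rat(X)$ is a direct summand of $X$ for every $n$-generated module $X$. It has the \emph{finite splitting property} if it satisfies $(S_n)$ for all $n$. These conditions pass to the pairs $(A/I,I^\perp)$. We call $X$ \emph{Rat-free} if $\Rat(X)=0$. We call $X$ \emph{$C$-flat} if
$$\Ext^1_A(X,W)=\Tor_1^A(W^*,X)^*$$
vanishes for all finite dimensional rational modules $W$. It is enough to test simple $W$.

The first proposition adapts arguments of \cite[Section 1]{I2}. Its proof only needs an algebra map $A\to C^*$ with dense image.

\begin{proposition}\label{p.basic}
Assume $(S_1)$.\\
(i) Rational modules are closed under essential extensions and under extensions. Hence $C$ is an injective $A$-module, and products of open ideals are open.\\
(ii) $\Rat(X)$ is finite dimensional for every finitely generated $X$.\\
(iii) $(S_n)$ holds if and only if every $n$-generated Rat-free module is $C$-flat.
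\end{proposition}
\begin{proof}
(i) Suppose $\Rat(X)$ is essential in $X$, as it is when $X$ is an extension of rational modules. For $x\in X$, a complement of $\Rat(Ax)$ in $Ax$ must be zero, so $X$ is rational. In particular the injective hull of the module $C$ is rational. It equals $C$, because $C$ is an injective comodule. For open ideals $I,I'$, the module $A/II'$ is an extension of rational modules, so $II'$ is open.

(ii) If $X$ is cyclic, then $\Rat(X)$ is cyclic and rational, hence finite dimensional. The general case follows by induction, as $\Rat$ is left exact.

(iii) Sufficiency follows from (i) and (ii). Conversely, let $X$ be $n$-generated and Rat-free, and let $0\to S\to Y\to X\to0$ be non-split with $S$ simple rational. Lifts of the generators of $X$ generate a submodule which meets $S$, so they generate $Y$. Since $\Rat(Y)=S$, condition $(S_n)$ fails.
\end{proof}

\begin{proposition}\label{p.tools}
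Assume $(S_1)$.\\
(i) $A$ has the ascending chain condition on closed left ideals, and is left Goldie.\\
(ii) Let $x\in A$ be regular. Then $xC=C$. If $L$ is a left ideal and $ax\in\overline{Lx}$, then $a\in\overline L$.\\
(iii) If $L$ is a left ideal with $A/L$ Rat-free, then $a\in\overline{aL}$ for all $a\in L$.\\
(iv) Let $z\in A$ be regular and central, and put $W=(zA)^\perp$. If $zY=0$ and $\Ext^1_A(Y,W)=0$, then $\Hom_A(Y,C)=0$.
\end{proposition}
\begin{proof}
(i) By Proposition \ref{p.basic}(ii), every rational subquotient of $A$ is finite dimensional. Given closed left ideals $L_1\subsetneq L_2\subsetneq\cdots$, choose $c_i\in L_i^\perp\setminus L_{i+1}^\perp$. Then $a\mapsto(ac_i)_i$ maps $\bigcup L_i$ onto an infinite dimensional submodule of $C^{(\mathbb N)}$, a contradiction. This covers left annihilators, which are closed. Every nonzero left ideal has a nonzero map to $C$, so an infinite direct sum of nonzero left ideals would also have an infinite dimensional rational quotient.

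(ii) The first assertion holds because $C$ is injective and $Ax\cong A$. For $c\in L^\perp$ write $c=xc'$. Then $Lxc'=0$, so $ac=axc'=0$.

(iii) Let $I$ be an open ideal and $R=aA+I$. As $A/L$ is $C$-flat, we have $(R\cap L)/RL=\Tor_1^A(A/R,A/L)=0$. Thus $a\in RL\subseteq aL+I$.

(iv) By (ii), the sequence $0\to W\to C\xrightarrow{z}C\to0$ is exact. So every $\psi:Y\to C$ equals $z\psi'$ for some $\psi':Y\to C$, and $z\psi'(Y)=\psi'(zY)=0$.
\end{proof}

We use the triangular comatrix coalgebras of \cite[Section 1]{I3}. Call $(A,C)$ a \emph{finite triangular extension} of a pair $(H,D)$ if
$$C=\tri DME\qquad\text{and}\qquad A=\tri H{M^*}{E^*}\subseteq\tri{D^*}{M^*}{E^*}=C^*,$$
where $E$ is a finite dimensional coalgebra and $M$ is a finite dimensional $D$-$E$-bicomodule.

\begin{proposition}\label{p.tri}
(i) A pair satisfying $(S_1)$ is a finite triangular extension of a pair $(H,D)$ with $H$ Rat-free.\\
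(ii) A finite triangular extension of $(H,D)$ satisfies $(S_n)$ if and only if $(H,D)$ does.
\end{proposition}
\begin{proof}
(i) Write $\Rat(A)=Af$ with $f$ idempotent, and put $e=1-f$. Since $Af$ is an ideal, $fAe=0$. It is also finite dimensional, so density gives $C^*f=Af$ and $fC^*e=0$. The comatrix decomposition of $C$ defined by $e,f$ (\cite[Proposition 1.1]{I3}) therefore has the required form. Its corner $H=eAe\cong A/\Rat(A)$ is Rat-free by Proposition \ref{p.basic}(i).

(ii) Let $e,f$ be the diagonal idempotents. Since $H=A/Af$, condition $(S_n)$ passes from $A$ to $H$. Assume it for $H$. The open ideals of $H$ which kill $M^*$ are ideals of $A$ and form a basis of neighborhoods of $0$ in $A$. Hence an $A$-module $X$ is rational if and only if the $H$-module $eX$ is. In particular $Af$ is rational.

Let $X$ be $n$-generated. Then $X_0=AfX$ is finite dimensional and rational. Define $X_1$ by $X_1/X_0=\Rat(X/X_0)$. By Proposition \ref{p.basic} for $H$, the module $eX_1$ is finite dimensional and rational, and $Y=X/X_1$ is a Rat-free $D$-flat $H$-module. So $X_1=\Rat(X)$, and $0\to eX_1\to eX\to Y\to0$ splits over $H$. Since $eX$ is an $A$-submodule of $X$ killed by $Af$, the section $Y\to eX\subseteq X$ is $A$-linear.
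\end{proof}

\section{Cyclic Splitting and Polynomial Identities}\label{s.2}

Throughout this section, $(A,C)$ satisfies $(S_1)$. An ideal is called \emph{extremal} if it is maximal among the closed ideals of infinite codimension. By Proposition \ref{p.tools}(i), every closed ideal of infinite codimension lies in an extremal one.

We need two classical results. A prime left Goldie ring has a classical left quotient ring, and each of its nonzero ideals contains a regular element \cite[Section 2.3]{MR}. In a prime PI ring each nonzero ideal contains a nonzero central element, and inverting the nonzero central elements gives a simple Artinian ring (Posner--Rowen, \cite[Section 13.6]{MR}).

\begin{proposition}\label{p.PI}
If $\pp$ is extremal, then $A/\pp$ is a Rat-free prime PI algebra.
\end{proposition}
\begin{proof}
We may assume $\pp=0$. Then $\dim A=\infty$ and all nonzero closed ideals are open, so the finite dimensional ideal $\Rat(A)$ is zero. If $II'=0$ for ideals with $I\ne0$, then the open ideal $\overline I$ kills $I'$, so $I'=0$. Thus $A$ is prime.

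Choose a regular element $x$ in a proper open ideal. It acts on $C$ surjectively, with nonzero kernel. Hence the kernels of $x^n$ on $C$ increase strictly with $n$. So for each $n$ there is a finite dimensional rational module $W$ with $x^nW\neq x^{n+1}W$.

Let $Q$ be the left quotient ring of $A$, and put
$$U_n=\Rat(Ax^{-n}/A)\subseteq Q/A.$$
These modules form an ascending chain. As $Ax^{-n}/A\cong A/Ax^n$, each $U_n$ is cyclic and has a $C$-flat complement in $Ax^{-n}/A$. Consequently
$$\Ext^1_A(U_n,W)\cong\Ext^1_A(A/Ax^n,W)\cong W/x^nW$$
for all finite dimensional rational $W$. It follows that $U_n\neq U_{n+1}$ for all $n$.

The annihilator $I$ of $U=\bigcup U_n$ is a closed ideal. Since $U_n$ is cyclic, $\dim A/I\geq\dim U_n$ for all $n$. Therefore $I=0$. Right multiplication by $x$ makes $U$ an $A$-$\KK[[t]]$-bimodule on which $t$ is locally nilpotent with kernel $U_1$. Put $d=\dim U_1$. The injective hull of $U$ over $\KK[[t]]$ is $(\KK((t))/\KK[[t]])^d$, and every endomorphism of $U$ extends to it. So $A$ is a quotient of a subalgebra of $M_d(\KK[[t]])$, and is PI.
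\end{proof}

The next result lets us move open ideals past extremal ones. The pushout in its proof is modelled on the pullback of comodules in \cite[Proposition 3.5]{I3}.

\begin{proposition}\label{p.move}
Let $\pp$ be extremal and let $I$ be an open ideal. Then $I'\pp\subseteq\overline{\pp I}$ for some open ideal $I'$.
\end{proposition}
\begin{proof}
If $I_j'\pp\subseteq\overline{\pp I_j}$ for $j=1,2$, then $I_1'I_2'\pp\subseteq\overline{\pp I_1I_2}$. Every open ideal contains a product of open maximal ideals, so we may assume that $I$ is maximal. If $\pp\subseteq I$, then $\pp\subseteq\overline{\pp^2}\subseteq\overline{\pp I}$ by Proposition \ref{p.tools}(iii). So assume $I+\pp=A$.

Define a closed ideal $T$ by $T/\overline{\pp I}=\Rat(A/\overline{\pp I})$. Then $T\subseteq\pp$, because $A/\pp$ is Rat-free. As $T/\overline{\pp I}$ is killed by an open ideal, it suffices to prove $T=\pp$. Passing to $A/T$, we may assume
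$$\Rat(A)=0,\qquad \pp I=0,\qquad I+\pp=A,$$
and we must show $\pp=0$. Write $1=e+f$ with $e\in I$ and $f\in\pp$. Then $fe=0$, so $e$ and $f$ are idempotents, $\pp=Af$ and $I=eA$. Put $N=I\pp=eAf$. If $N=0$, then $\pp$ is rational, hence zero. Suppose $N\neq0$.

The left ideal $N$ is a module over $H=A/\pp$. Take a nonzero map $\phi:N\to C$ of the form $a\mapsto ac$, and $b\in N$ with $\phi(b)\neq0$. The image of $\phi$ is finite dimensional and lies in $D=\pp^\perp$. By Proposition \ref{p.PI} and the Posner--Rowen theorem, it is killed by a central element $z\neq0$ of $H$. The closure of $zH$ is open in $H$. The left annihilator in $A$ of the left ideal $\{a\in N\mid za=0\}$ is a closed ideal properly containing $\pp$, so it is open. As $\Rat(A)=0$, it follows that $z$ acts injectively on $N$.

Let $N'=N+Hz^{-1}b\subseteq N[z^{-1}]$. This is an essential extension of $N$, so it is Rat-free. Let $X$ be the pushout of $Af\supseteq N\subseteq N'$. We have
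$$X=Af+N',\qquad eX=N',\qquad fX\subseteq Af.$$
The element $f+z^{-1}b$ generates $X$, since multiplying it by $f$ and by $e$ gives $f$ and $z^{-1}b$. A rational submodule of $X$ meets $N'$ trivially, so it is killed by $e$, lies in $Af$, and is zero. Thus $X$ is cyclic and Rat-free, hence $C$-flat.

Put $Y=X/Af\cong N'/N\cong(zN+Hb)/zN$, and let $W$ be the kernel of $z$ on $D$, which is finite dimensional. The exact sequence
$$0=fW=\Hom_A(Af,W)\to\Ext^1_A(Y,W)\to\Ext^1_A(X,W)=0$$
gives $\Ext^1_A(Y,W)=0$, and so $\Ext^1_H(Y,W)=0$. By Proposition \ref{p.tools}(iv) for $(H,D)$, we get $\Hom_H(Y,D)=0$. But $\phi$ induces a nonzero map $Y\to D$, a contradiction.
\end{proof}

\begin{proposition}\label{p.semiprime}
Every closed prime ideal is open or extremal. If $A$ is Rat-free, then $0$ is a finite intersection of extremal ideals.
\end{proposition}
\begin{proof}
For the first assertion, it suffices to show that a prime $A$ has no nonzero extremal ideal. Suppose $\pp$ is one, and take a regular $x\in\pp$. Define $L$ by $L/Ax=\Rat(A/Ax)$, and choose an open ideal $I$ with $IL\subseteq Ax$. By Proposition \ref{p.tools}(iii), $x\in\overline{xL}\subseteq\overline{\pp L}$. With $I'$ as in Proposition \ref{p.move},
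$$I'x\subseteq\overline{I'\pp L}\subseteq\overline{\pp IL}\subseteq\overline{\pp x}.$$
Proposition \ref{p.tools}(ii) gives $I'\subseteq\pp$. This is impossible, as $\pp$ has infinite codimension.

Next, every closed ideal contains a finite product of closed primes. Otherwise take a maximal counterexample $T$. It is proper and not prime, so $T_1T_2\subseteq T$ for some ideals $T_1,T_2\supsetneq T$. Then $\overline{T_1}\,\overline{T_2}\subseteq T$, and maximality gives a contradiction.

Thus some product of open and extremal ideals is zero. By Proposition \ref{p.move}, replacing adjacent factors $\pp I$ by $I'\pp$ keeps the product zero. We reach $I\pp_1\cdots\pp_r=0$ with $I$ open and the $\pp_i$ extremal. If $A$ is Rat-free, then $\pp_1\cdots\pp_r=0$. Proposition \ref{p.tools}(iii) gives $T\cap\pp_i\subseteq\overline{T\pp_i}$ for every ideal $T$. By induction, $\bigcap\pp_i\subseteq\overline{\pp_1\cdots\pp_r}=0$.
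\end{proof}

We now name the structure that has appeared. A pair $(H,D)$ is called a \emph{curve pair} if the following conditions hold.
\begin{itemize}
\item[(C1)] $H$ is a Rat-free semiprime PI algebra with finitely many minimal primes.
\item[(C2)] No proper open ideal contains two distinct minimal primes.
\item[(C3)] For each regular central $z\in H$ we have $H/zH=F_z\times R_z$ as algebras, where $F_z$ is a rational $H$-module and no nonzero $R_z$-module is rational.
\end{itemize}
Note that $F_z$ is finite dimensional. The model is the coordinate ring of a reduced affine curve, with $D^*$ the product of its complete local rings at a set of closed points. The set should meet every irreducible component and avoid their intersections.

\begin{corollary}\label{c.curve}
If $A$ is Rat-free, then $(A,C)$ is a curve pair.
\end{corollary}
\begin{proof}
Propositions \ref{p.PI} and \ref{p.semiprime} give (C1), and show that the minimal primes $\pp_1,\dots,\pp_r$ are extremal. For $i\neq j$, the image $\qq$ of $\pp_j$ in $A/\pp_i$ contains a central element $z\ne0$. Proposition \ref{p.tools}(iii) for $\pp_j$ gives $z\in\overline{z\qq}=\overline{\qq z}$. Part (ii) for $A/\pp_i$ then gives $1\in\overline\qq$. This is (C2).

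For a finite dimensional subcoalgebra $G$, the images of the $\pp_i$ in $G^*$ are pairwise comaximal by (C2), and their product in any order is zero by (C1). The Chinese remainder theorem therefore yields
\begin{equation}\label{e.sum}
C=\pp_1^\perp\oplus\dots\oplus\pp_r^\perp .
\end{equation}
Let $z\in A$ be regular and central. It lies in no $\pp_i$, so $(zA)^\perp=\bigoplus_i(zA+\pp_i)^\perp$ is finite dimensional. Write $A/zA=F\oplus R$ as modules, with $F$ the rational part. Then $R$ is $C$-flat, so $\Hom_A(R,C)=0$ by Proposition \ref{p.tools}(iv). Hence $R$ has no nonzero map to a rational module. Also $\Hom_A(F,R)=0$. So $F$ and $R$ are ideals, and (C3) follows.
\end{proof}

\section{Blocks and Orders}\label{s.3}

We no longer assume $(S_1)$. Let $H$ be a semiprime PI algebra with minimal primes $\pp_1,\dots,\pp_r$, and let $Z$ be its set of regular central elements. Choose $z_i\in\bigcap_{j\neq i}\pp_j$ with nonzero central image in $H/\pp_i$. Then $\sum z_i$ lies in $Z$ and multiplies $\prod H/\pp_i$ into $H$. So $Q=Z^{-1}H$ is the product of the simple Artinian quotient rings of the $H/\pp_i$. We record a consequence.
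\begin{itemize}
\item[$(*)$] On a finitely generated module $X$, multiplication by some $z\in Z$ factors through a free module. In particular, $z$ kills the $Z$-torsion submodule of $X$.
\end{itemize}
Indeed, a surjection $p:H^n\to X$ splits after inverting $Z$. Clearing denominators gives $s:X\to H^n$ and $z'\in Z$ such that $ps-z'$ has $Z$-torsion image. This image is finitely generated, so it is killed by some $z''\in Z$, and $p(z''s)=z''z'$.

By an \emph{order} we mean a nonzero algebra which is free of finite rank over a central subalgebra $\KK[[z]]$. A \emph{lattice} over it is a finitely generated module on which $z$ acts injectively, or equivalently, which has no nonzero finite dimensional submodule. Finitely generated modules over an order have projective covers and satisfy the Krull--Schmidt theorem. Recall also that every coalgebra is a direct sum of indecomposable subcoalgebras, its \emph{blocks}.

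\begin{proposition}\label{p.blocks}
Let $(H,D)$ be a curve pair.\\
(i) Every open ideal meets $Z$, and the conclusions of Proposition \ref{p.basic}(i),(ii) hold.\\
(ii) Every block $B$ of $D$ lies in exactly one $\pp_i^\perp$. Some $z\in Z$ acts locally nilpotently on $B$, and $B^*$ is an order over $\KK[[z]]$, whose finite topology is the $z$-adic one.
\end{proposition}
\begin{proof}
(i) An open ideal $I$ lies in no $\pp_i$, since otherwise $z_i\in\Rat(H)$. So $IQ=Q$ and $I$ meets $Z$. Let $X$ be finitely generated, and take $z$ as in $(*)$. If $zx\in\Rat(X)$, then $x$ is $Z$-torsion, so $zx=0$. Hence $\Rat(X)$ embeds in $X/zX$. By (C3) it embeds in the finite dimensional rational quotient $F_z\otimes_HX$ of $X$. If $\Rat(X)$ is essential in $X$, then $X$ equals this quotient. The other conclusions follow as in Proposition \ref{p.basic}(i).

(ii) The first claim follows from \eqref{e.sum}, whose proof used only (C1) and (C2). Choose $z\in Z$ killing a simple subcoalgebra of $B$. By density, $z$ is central in $D^*$. So the Fitting decomposition for its locally finite action on $B$ is a decomposition into subcoalgebras, and $z$ is locally nilpotent on $B$. It is surjective on $B$, since $B$ is an injective $H$-module. Its kernel on $D$ is $\Hom_H(H/zH,D)=F_z^*$, which is finite dimensional. Dually, $B^*$ is $z$-adically complete, $z$ is regular in $B^*$, and $B^*/zB^*$ is finite dimensional. The assertions follow.
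\end{proof}

For a block $B$ and $z$ as above, put $\Lambda=B^*$. For an $H$-module $X$ define the $\Lambda$-module
$$X_B=\Hom_H(X,B)^*.$$
This functor is exact, because $B$ is injective, and $H_B=\Lambda$. Hence it takes $n$-generated modules to $n$-generated modules. There is a natural $H$-linear map $\eta:X\to X_B$, given by $\eta(x)(\phi)=\varepsilon(\phi(x))$. It is bijective for finite dimensional right $B$-comodules.

\begin{proposition}\label{p.local}
Let $(H,D)$ be a curve pair and $X$ a finitely generated $H$-module.\\
(i) $\eta(X)$ is $z$-adically dense in $X_B$. If an element of $Z$ kills $X$, then $\dim X_B<\infty$.\\
(ii) If $X$ is Rat-free, then $X_B$ is a lattice.\\
(iii) $X$ is $D$-flat if and only if $X_B$ is projective for every block $B$.
\end{proposition}
\begin{proof}
(i) By (C3), a finitely generated module killed by an element of $Z$ has the form $W\oplus W'$, where $W$ is a finite dimensional $B$-comodule and $\Hom_H(W',B)=0$. Its image under the functor is $W$. Applying this to $X/z^mX$ identifies $X_B/z^mX_B$ with the corresponding summand $W$. This proves (i).

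(ii) The kernel of $z$ on $X$ is an $R_z$-module, so the functor takes it to zero. By exactness, $z$ is injective on $X_B$.

(iii) A map from $X$ or $X_B$ to a $B$-comodule $Y$ is killed by a power of $z$. So the identification in (i) gives $\Hom_H(X,Y)=\Hom_\Lambda(X_B,Y)$. Suppose $X_B$ is projective and $S\subseteq B$ is simple. Then $\Hom_H(X,B)\to\Hom_H(X,B/S)$ is onto, so $\Ext_H^1(X,S)=0$. Every simple rational module embeds in a block, so this proves sufficiency.

Conversely, if $X$ is $D$-flat, then $\Hom_\Lambda(X_B,-)$ is exact on finite dimensional modules. So $X_B/z^mX_B$ is projective over $\Lambda/z^m\Lambda$ for all $m$. A projective cover $P\to X_B$ is then bijective modulo each $z^m$, and its kernel lies in $\bigcap z^mP=0$.
\end{proof}

We now describe the orders which will occur. Let $\Delta$ be a finite dimensional division algebra over $\KK((z))$. It has a discrete valuation $v$, whose ring $\Oo$ consists of the elements integral over $\KK[[z]]$ \cite[Sections 12--13]{R}. Choose $\pi$ with $v(\pi)=1$, and put $F=\Oo/\pi\Oo$. Take positive integers $m_1,\dots,m_s$ with sum $N$, and division $\KK$-subalgebras $F_i\subseteq F$ such that
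$$F_i=F\quad\text{whenever } m_i\geq2 .$$
Consider the algebra of all matrices in $M_N(\Oo)$ whose reduction modulo $\pi$ lies in
$$\begin{pmatrix}M_{m_1}(F_1)&&*\\&\ddots&\\0&&M_{m_s}(F_s)\end{pmatrix}.$$
An algebra isomorphic to one of these is called an \emph{almost hereditary order}.

Those with all $F_i=F$ are exactly the hereditary orders in simple algebras \cite[Section 39]{R}; we call them simply \emph{hereditary orders}. Over a hereditary order all lattices are projective and the radical is invertible. The indecomposable projectives on both sides are uniserial, and the Ext-quiver is an oriented cycle of length $s$. An almost hereditary order has the same radical as the associated hereditary order, so it is a particular B\"ackstr\"om order.

\begin{proposition}\label{p.lattices}
(i) Every cyclic lattice over an almost hereditary order is projective.\\
(ii) If a block $B$ of a curve pair is serial, then every $B^*$-lattice is projective.
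\end{proposition}
\begin{proof}
(i) Let $\Lambda$ be the order, $\Gamma\supseteq\Lambda$ the associated hereditary order, and $J$ their common radical. Define the rank of a lattice $L$ as the length of $L[z^{-1}]$ over $M_N(\Delta)$. The indecomposable projectives of both orders have rank one.

Let $L=\Lambda x$. The lattice $\Gamma x\subseteq L[z^{-1}]$ is $\Gamma$-projective, so the rank of $L$ is the length of $\Gamma x/Jx$ over $\Gamma$. Let $x_i$ be the components of the class of $x$ under the central idempotents of $\Gamma/J$. Then
$$\Gamma x/Jx=\bigoplus M_{m_i}(F)x_i,\qquad L/JL=\bigoplus M_{m_i}(F_i)x_i.$$
Corresponding summands have the same length over $\Gamma$ and $\Lambda$ respectively. Indeed, they coincide if $m_i\geq2$, and they are both simple or both zero if $m_i=1$. So the projective cover of $L$ has the same rank as $L$, and is an isomorphism.

(ii) Put $\Lambda=B^*$, and let $P$ be an indecomposable projective $\Lambda$-module. Each $P/z^mP$ is dual to a uniserial comodule, so it is uniserial. Let $0\neq L\subseteq P$, and choose $m$ with $L\not\subseteq z^mP$. Then $L+z^{m+1}P\supseteq z^mP$, so $L\supseteq z^mP$ by Nakayama's lemma. Thus all proper quotients of $P$ are finite dimensional, and $P[z^{-1}]$ is a simple $\Lambda[z^{-1}]$-module. Also $L/zL$ is uniserial, so $L$ is a quotient of an indecomposable projective. Being infinite dimensional, $L$ is projective.

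As $\Lambda[z^{-1}]$ is semisimple, every lattice embeds in a finite direct sum of such modules $P$. It therefore has a finite filtration with projective factors, and is projective.
\end{proof}

The following converse uses only lattices of one rational type, since only these will be accessible from $H$. The comparability condition \eqref{e.comp} in its proof also occurs in the theory of semiperfect CS-rings \cite{BJKL}.

\begin{proposition}\label{p.order}
Let $\Lambda$ be an order which is indecomposable as an algebra. Suppose that $\Lambda[z^{-1}]\cong V^n$ as left modules, with $n\geq2$. If every cyclic $\Lambda$-submodule of $V$ which spans $V$ over $\KK((z))$ is projective, then $\Lambda$ is almost hereditary.
\end{proposition}
\begin{proof}
A projection $V^n\to V$ maps $\Lambda$ onto such a submodule, and this surjection splits. So we can write $\Lambda=P_1\oplus\dots\oplus P_N$ with indecomposable $P_a$, put $V_a=P_a[z^{-1}]$, and find a set $\Sigma$ of indices with
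$$\bigoplus_{b\in\Sigma}V_b\cong V,\qquad\bigoplus_{a\notin\Sigma}V_a\cong V^{n-1}.$$
Put $L=\bigoplus_{b\in\Sigma}P_b$. Let $a\notin\Sigma$, $b\in\Sigma$, and let $\phi:V_a\to V_b$ be a homomorphism. The lattice $L+\phi(P_a)$ is a quotient of $L\oplus P_a$, so it is cyclic, hence projective. Its direct summand $P_b+\phi(P_a)$ is then isomorphic to a nonzero summand of $P_a\oplus P_b$ of smaller $\KK[[z]]$-rank. So it is an indecomposable projective, and has a unique maximal submodule. Consequently it equals $P_b$ or $\phi(P_a)$.

If $\phi\neq0$, multiply it by a power of $z^{-1}$ so that $\phi(P_a)\not\subseteq P_b$. Then $\phi(P_a)$ is projective and contains $P_b$, so $\phi$ is an isomorphism. Each $V_a$ with $a\notin\Sigma$ has a nonzero map to some $V_b$ with $b\in\Sigma$, and each such $V_b$ receives one. So every isomorphism class occurs both inside and outside $\Sigma$. Hence all nonzero maps between $V_1,\dots,V_N$ are isomorphisms. As $\Lambda$ is indecomposable, these modules are all isomorphic to one module $W$. Its endomorphisms, written on the right, form a finite dimensional division algebra $\Delta$ over $\KK((z))$.

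Regard each $P_a$ as a lattice in $W$. Then $\Lambda$ is the matrix ring $(\Lambda_{ab})$, where $\Lambda_{ab}=\{\alpha\in\Delta\mid P_a\alpha\subseteq P_b\}$. Any set of $|\Sigma|$ indices can now serve as $\Sigma$, and $0<|\Sigma|<N$. The first paragraph thus gives
\begin{equation}\label{e.comp}
\alpha\in\Lambda_{ab}\quad\text{or}\quad\alpha^{-1}\in\Lambda_{ba}\qquad(a\neq b,\ \alpha\in\Delta^\times).
\end{equation}
We have $\Lambda_{aa}\subseteq\Oo$. A unit of $\Oo$ which lies in $\Lambda_{aa}$ is a unit of $\Lambda_{aa}$, since its inverse is integral over $\KK[[z]]$. Let $v_{ab}$ be the least value of $v$ on $\Lambda_{ab}$. Then $v_{aa}=0$ and $v_{ac}\leq v_{ab}+v_{bc}$. For $a\neq b$, condition \eqref{e.comp} gives
$$\pi^{1-v_{ba}}\Oo\subseteq\Lambda_{ab}\subseteq\pi^{v_{ab}}\Oo,$$
so $v_{ab}+v_{ba}$ is $0$ or $1$.

If the sum is $1$, then $\Lambda_{ab}=\pi^{v_{ab}}\Oo$, likewise for $\Lambda_{ba}$, and $\pi\Oo=\Lambda_{ab}\Lambda_{ba}\subseteq\Lambda_{aa}$. If it is $0$, take $\alpha\in\Lambda_{ab}$ and $\beta\in\Lambda_{ba}$ of least value. Then $\alpha\beta$ is a unit of $\Lambda_{aa}$, so $\alpha^{-1}\in\Lambda_{ba}$. For a unit $u$ of $\Oo$, condition \eqref{e.comp} applied to $u\alpha$ shows that $u$ or $u^{-1}$ lies in $\Lambda_{aa}$; hence both do. The units generate $\Oo$ additively, so $\Lambda_{aa}=\Oo$, and again $\Lambda_{ab}=\pi^{v_{ab}}\Oo$.

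Multiplying the $P_b$ by powers of $\pi$, we may assume $v_{1b}=0$ for all $b$. Then all $v_{ab}$ lie in $\{0,1\}$, and the relation $v_{ab}=0$ is a total preorder on the indices. List its equivalence classes in order, with sizes $m_1,\dots,m_s$. We have shown that $\pi\Oo\subseteq\Lambda_{aa}\subseteq\Oo$ for all $a$, and that $\Lambda_{aa}=\Oo$ if the class of $a$ has at least two elements. Each $\Lambda_{aa}/\pi\Oo$ is a subalgebra of the finite dimensional division algebra $F$, so it is a division algebra. Thus $\Lambda$ is almost hereditary.
\end{proof}

\section{The Splitting Properties}\label{s.4}

We can now state the classification, beginning with cyclic modules.

\begin{theorem}\label{t.cyclic}
A pair satisfies $(S_1)$ if and only if it is a finite triangular extension of a curve pair $(H,D)$ in which every minimal prime $\pp$ satisfies at least one of the following conditions:\\
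(a) $H/\pp$ is a domain;\\
(b) the dual of every block of $\pp^\perp$ is an almost hereditary order.
\end{theorem}
\begin{proof}
By Proposition \ref{p.tri} and Corollary \ref{c.curve}, it suffices to consider a curve pair $(H,D)$. Let $B\subseteq\pp^\perp$ be a block, with $\Lambda$ and $z$ as before. Note that $(H/\pp)_B=\Lambda$.

Assume $(S_1)$, and suppose $H/\pp$ is not a domain. Its quotient ring is then a direct sum of $n\geq2$ copies of a simple $Q$-module. Let $X$ be a nonzero cyclic $H$-submodule of this simple module. It has no $Z$-torsion, so it is Rat-free. Clearing denominators embeds $X^n$ in $H/\pp$, with cokernel killed by an element of $Z$. By Proposition \ref{p.local}(i), the module $V=X_B[z^{-1}]$ satisfies $V^n\cong\Lambda[z^{-1}]$.

Suppose $\Lambda y$ spans $V$. After scaling, $z^mX_B\subseteq\Lambda y\subseteq X_B$ for some $m$. Choose $x\in X$ with $\eta(x)-y\in z^{m+1}X_B\subseteq z\Lambda y$. Then $\Lambda y=\Lambda\eta(x)$, and by exactness this is isomorphic to $(Hx)_B$. The module $Hx$ is cyclic and Rat-free, hence $D$-flat. So $\Lambda y$ is projective by Proposition \ref{p.local}(iii), and Proposition \ref{p.order} gives (b).

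Conversely, assume the stated conditions. By Propositions \ref{p.blocks}(i) and \ref{p.local}, it suffices to show that the cyclic lattice $X_B$ is projective whenever $X=H/L$ is Rat-free. In case (b) this is Proposition \ref{p.lattices}(i). In case (a), if $L\subseteq\pp$, then $X_B=\Lambda$. If $L\not\subseteq\pp$, then $L+\pp$ meets $Z$, because $Z^{-1}(H/\pp)$ is a division ring. So the lattice $X_B=(H/(L+\pp))_B$ is finite dimensional, hence zero.
\end{proof}

An ideal $I$ of $H$ is \emph{invertible} if $II^{-1}=I^{-1}I=H$ for some subbimodule $I^{-1}$ of $Q$. It is then finitely generated and projective on both sides, and $I^{-1}\otimes_H-$ is an equivalence.

\begin{theorem}\label{t.main}
Let $C$ be a coalgebra and $A$ a dense subalgebra of $C^*$. The following are equivalent.\\
(i) The rational part of every finitely generated left $A$-module splits off.\\
(ii) The rational part of every $2$-generated left $A$-module splits off.\\
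(iii) $(A,C)$ is a finite triangular extension of a curve pair $(H,D)$ with $D$ serial.\\
(iv) $(A,C)$ is a finite triangular extension of a pair $(H,D)$ such that:
\begin{itemize}
\item $H$ is a semiprime PI algebra with finitely many minimal primes;
\item $(zH)^\perp$ is finite dimensional for every regular central $z\in H$;
\item the finite products of some family of invertible semiprime ideals form a basis of neighborhoods of $0$ in $H$.
\end{itemize}
In (iii), every block of $D$ is dual to a hereditary order, and its Ext-quiver is a finite oriented cycle.
\end{theorem}
\begin{proof}
By Proposition \ref{p.tri} we work with $(H,D)$ throughout. The implication (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). We may take $H$ Rat-free, so that $(H,D)$ is a curve pair. The Morita equivalence $X\mapsto X^2$ preserves rational parts, and matches $2$-generated $H$-modules with cyclic $M_2(H)$-modules. So $(M_2(H),D\otimes M_2(\KK)^*)$ satisfies $(S_1)$, and is a curve pair by Corollary \ref{c.curve}. None of its prime factor rings is a domain. By Theorem \ref{t.cyclic}, $M_2(B^*)$ is almost hereditary for every block $B$ of $D$. The numbers $m_i$ are the matrix sizes in its semisimple quotient, so they are all even. Thus $M_2(B^*)$ is a hereditary order, and by Morita equivalence so is $B^*$. This gives (iii) and the last assertion.

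(iii)$\Rightarrow$(i). By Propositions \ref{p.local} and \ref{p.lattices}(ii), every finitely generated Rat-free module is $D$-flat. Now apply Proposition \ref{p.blocks}(i).

(ii)$\Rightarrow$(iv). We know that $(H,D)$ is a curve pair whose blocks are dual to hereditary orders, so only the third condition needs proof. Let $B$ be a block, $\Lambda=B^*$, and $J$ the radical of $\Lambda$. Let $I_B$ be the kernel of the surjection $H\to\Lambda/J$. It is open and semiprime. Every open maximal ideal contains some $I_B$, and products of open ideals are open. So the products of the $I_B$ form a basis of neighborhoods of $0$.

Take $z\in Z\cap I_B$. The algebra $F_{z^2}$ is dual to the kernel of $z^2$ on $D$, so (C3) gives $H/z^2H=(\Lambda/z^2\Lambda)\times R$ for some algebra $R$. Here $I_B/z^2H=(J/z^2\Lambda)\times R$. Define an ideal $I'$ by
$$I'/z^2H=(zJ^{-1}/z^2\Lambda)\times zR.$$
Both $I_BI'$ and $I'I_B$ contain $z^2$, and agree with $zH$ modulo $z^2H$. So they equal $zH$, and $z^{-1}I'$ is an inverse of $I_B$.

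(iv)$\Rightarrow$(i). The basic open ideals are finitely generated as left ideals and closed under products. Hence rational modules are closed under extensions.

Let $Y$ be Rat-free and let $I$ belong to the family. Tensoring the map $I\otimes_HY\to Y$ with $I^{-1}$ gives the map $Y\to I^{-1}\otimes_HY$, $y\mapsto1\otimes y$. Its kernel is killed by $I$, so it is zero. Hence $\Tor_1^H(H/I,Y)=0$. The dual of any simple rational module is a summand of one of the semisimple algebras $H/I$, so $Y$ is $D$-flat.

It remains to show that $T=\Rat(X)$ is finite dimensional when $X$ is finitely generated. Invertible ideals meet $Z$, so by $(*)$ some $z\in Z$ kills $T$. Then $I=\overline{zH}$ kills $T$, and $I$ is open by hypothesis. Since $X/T$ is $D$-flat, $T=T/IT$ embeds in the finite dimensional module $X/IX$.
\end{proof}

For the full dual algebra, conditions (C1)--(C3) disappear from the statement.

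\begin{corollary}\label{c.dual}
The rational part of every cyclic left $C^*$-module splits off if and only if $C=\left(\begin{smallmatrix}D&M\\0&E\end{smallmatrix}\right)$, where $M,E$ are finite dimensional and $D^*$ is a finite product of orders, each of which is a domain or is almost hereditary. Splitting holds for all $2$-generated modules, or equivalently for all finitely generated modules, exactly when these orders are hereditary.
\end{corollary}
\begin{proof}
Let $(D^*,D)$ be a curve pair. It has finitely many blocks, as $D^*$ has finitely many minimal primes. For a block $B$, all maximal ideals of the order $B^*$ are open. So its minimal primes are pairwise comaximal by (C2). Being semiprime and indecomposable, $B^*$ is prime. Thus the algebras $D^*/\pp$ are exactly the $B^*$.

Conversely, let $D^*$ be a finite product of prime orders. Then (C1) and (C2) are clear. A regular central element generates an ideal of finite codimension. This ideal is open, since finitely generated left ideals of $D^*$ are closed \cite[Section 1]{I2}. So (C3) holds with $R_z=0$. Now apply the two theorems.
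\end{proof}

If $\KK$ is algebraically closed, then $F=\KK$ and $\Oo=\KK[[\pi]]$. The orders in the cyclic case are then the hereditary ones and the complete local rings of curve branches.

\begin{corollary}\label{c.affine}
Let $A$ be a finitely generated residually finite dimensional algebra. The locally finite part splits off in all $2$-generated modules, or equivalently in all finitely generated modules, if and only if $A\cong\left(\begin{smallmatrix}H&P\\0&R\end{smallmatrix}\right)$, where $P,R$ are finite dimensional and $H$ is a finite product of hereditary prime algebras, each a finite module over a central polynomial subalgebra $\KK[t]$.
\end{corollary}
\begin{proof}
Assume splitting, and apply Theorem \ref{t.main}(iii) with $C=A^\circ$. Simple modules over a finitely generated PI algebra are finite dimensional \cite[Section 13.10]{MR}, so all simple $H$-modules are rational. Hence $H$ is a finite product of prime algebras by (C2), and $R_z=0$ in (C3). Each factor is infinite dimensional and all its proper quotients are finite dimensional. So it has classical Krull dimension one, and hence Gelfand--Kirillov dimension one \cite[Section 13.10]{MR}. A finitely generated prime algebra of Gelfand--Kirillov dimension one is finite over its center \cite{SW}. The Artin--Tate lemma and Noether normalization now provide $\KK[t]$. In particular, $H$ is Noetherian.

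Let $L$ be a left ideal, with a presentation $0\to Y\to H^n\to L\to0$. By $(*)$, some $z\in Z$ kills $\Ext^1_H(L,Y)$. This group therefore embeds in $\Ext^1_H(L,Y/zY)$, which is zero because $L$ is $D$-flat. So $L$ is projective.

Conversely, consider a finitely generated module over one of the stated prime factors. Its quotient by the locally finite part is $\KK[t]$-torsion-free, so it embeds in a free module and is projective. Proposition \ref{p.tri}(ii) finishes the proof.
\end{proof}

Infinite bounds on the number of generators are covered by a familiar argument from abelian groups, used for $A=C^*$ in \cite{I1}.

\begin{corollary}
For a pair $(A,C)$, the rational part of every countably generated module splits off if and only if $C$ is finite dimensional.
\end{corollary}
\begin{proof}
Sufficiency is clear. Assume splitting, and suppose the coalgebra $D$ of Theorem \ref{t.cyclic} has a block, with dual $\Lambda$. Let $Y=\prod_{r\geq1}\Lambda/z^{2r}\Lambda$. For $m\geq1$, let $y_m\in Y$ have $r$-th component $z^{r-m}$ if $r\geq m$, and $0$ otherwise. Put $X=\sum Hy_m$. Each $y_m-zy_{m+1}$ is rational, so a complement $X'$ of $\Rat(X)$ satisfies $X'=zX'$. Hence $X'\subseteq\bigcap z^mY=0$. But $X$ is not rational, as $\KK[z]y_1$ is infinite dimensional. So $D=0$.
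\end{proof}

Finally, let $A$ be an arbitrary algebra and $C$ any subcoalgebra of $A^\circ$. Let $N$ be the kernel of $A\to C^*$. Splitting passes to the pair $(A/N,C)$, so the conclusions about $C$ in our theorems remain valid. The effect of $N$ can be described homologically. Call a module \emph{null} if it has no nonzero rational subquotient.

\begin{proposition}\label{p.kernel}
The rational part of every finitely generated $A$-module splits off if and only if the following hold:\\
(i) $(A/N,C)$ satisfies the conditions of Theorem \ref{t.main};\\
(ii) the left module $N$ is null;\\
(iii) $\Ext^1_A(U,Y)=0$ whenever $Y$ is null and $U$ is a finite dimensional indecomposable non-projective right $C$-comodule.
\end{proposition}
\begin{proof}
Assume splitting. Then (i) holds and Proposition \ref{p.basic} applies. A nonzero rational subquotient of $N$ would give, by injectivity of $C$, a map $A\to C$ not vanishing on $N$. This proves (ii).

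For (iii), take an extension $0\to Y\to X\to U\to0$. Passing to a submodule which maps onto $U$, we may assume that $X$ is finitely generated. Write $X=\Rat(X)\oplus X'$. Then $Y\subseteq X'$, so $U\cong\Rat(X)\oplus X'/Y$. If $\Rat(X)\neq0$, the extension splits. Otherwise $X$ is $C$-flat. Then $\Hom_A(U,-)=\Hom_A(X,-)$ is exact on finite dimensional comodules, which makes $U$ a projective comodule, a contradiction.

Conversely, assume (i)--(iii), and let $X$ be finitely generated. As $NX$ is null, $\Rat(X)$ embeds in $\Rat(X/NX)$ and is finite dimensional. If it is essential in $X$, then $NX=0$ and $X$ is rational. So rational modules are closed under essential extensions and under extensions. It remains to show that $X$ is $C$-flat when it is Rat-free.

Write $X/NX=U\oplus X'$, with $U$ rational and $X'$ a $C$-flat $A/N$-module. A non-projective indecomposable summand of $U$ would lift to $X$ by (iii). So $U$ is a projective comodule. Let $W$ be finite dimensional and rational. Its injective hull $E(W)$ is rational, so maps from $X$ to $E(W)/W$ factor through $U\oplus X'$, and therefore lift to $E(W)$. Thus $\Ext^1_A(X,W)=0$.
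\end{proof}

\section{A few examples}\label{s.5}

\begin{example}
Every order $\Lambda$ is the dual of the coalgebra $\bigcup_m(\Lambda/z^m\Lambda)^*$. By Corollary \ref{c.dual}, the cusp $\KK[[t^2,t^3]]$ satisfies $(S_1)$ but not $(S_2)$. So the number $2$ in Theorem \ref{t.main} is optimal over every field. For $\KK=\mathbb R$ and $\Oo=\mathbb C[[t]]$, the same behavior occurs for
$$\begin{pmatrix}\mathbb R+t\Oo&\Oo\\t\Oo&\mathbb R+t\Oo\end{pmatrix}.$$
This almost hereditary order is neither a domain nor hereditary.
\end{example}

\begin{example}
Let $C$ be the divided power coalgebra over $\mathbb C$, so $C^*=\mathbb C[[t]]$. The algebra $A$ of entire functions is dense in $C^*$, and its topology is given by the invertible ideal $tA$. It has the finite splitting property by Theorem \ref{t.main}(iv), although it is neither Noetherian nor semilocal.

The nodal algebra $A'=\mathbb C[t,t\sqrt{1+t}\,]$ is also dense in $C^*$, but fails $(S_1)$. Indeed, $A'/tA'$ is indecomposable of dimension two, and its rational part has dimension one. Thus splitting depends on $A$ and not only on $C$.
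\end{example}

\begin{example}
The pair $(\KK[t],\KK[t]^\circ)$ has the finite splitting property and infinitely many blocks. In the other direction, let $A$ be a residually finite dimensional algebra which is not PI, such as $U(\mathfrak{sl}_2(\mathbb C))$. A finite triangular extension of a PI algebra is PI. So by Theorem \ref{t.cyclic}, condition $(S_1)$ fails for every subcoalgebra $C\subseteq A^\circ$ which separates the elements of $A$.
\end{example}

\begin{example}
In the setting of Proposition \ref{p.kernel}, the conditions $(S_n)$ are all different. Fix $n\geq1$. Let $\Gamma$ be the path algebra of the quiver with arrows $a_0,\dots,a_n:1\to2$, and let $V$ be the span of the arrows. A representation $Y$ is projective exactly when $V\otimes Y_1\to Y_2$ is injective. Define $G$ by letting $G_1$ have basis $g_0,\dots,g_n$ and
$$G_2=(V\otimes G_1)\Big/\KK\sum_ia_i\otimes g_i .$$
Then $G$ is $(n+1)$-generated and not projective. Every nonzero tensor in the kernel of $V\otimes G_1^r\to G_2^r$ has rank $n+1$. An $n$-generated submodule $Y\subseteq G^r$ has $\dim Y_1\leq n$, so it is projective.

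Let $L=\KK(t)$, and take
$$A=\tri L{L\otimes G^*}\Gamma,\qquad C=A^\circ=\Gamma^*.$$
An $A$-module consists of an $L$-space $X$, a $\Gamma$-module $Y$ and a $\Gamma$-map $\theta:Y\to G\otimes X$. Its rational part is $(0,\ker\theta)$, which splits off exactly when $\ker\theta$ is a direct summand of $Y$. If the module is $n$-generated, then so is $\theta(Y)$. So $\theta(Y)$ is projective, and $(S_n)$ holds. Now take $X=L$ and $Y=\Gamma^{n+1}$, with $\theta$ a surjection onto $G\otimes1$. This module is $(n+1)$-generated and its rational part does not split off.
\end{example}

\end{document}
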